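\documentclass[onecolumn,a4paper,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Dof}{\mathsf{DoF}}
\newcommand{\hoff}{\check{\mathbf h}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Achieving $K/2$ Degrees of Freedom through\\ the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Stotz and B\"olcskei that a constant $K$-user interference channel has $K/2$ degrees of freedom (DoF) whenever its coefficients satisfy an explicit condition of linear independence over the rationals. The original proof rests on Hochman's theorem on self-similar measures with overlaps. Ours superimposes copies of one finite alphabet with integer weights chosen greedily. Each error pattern rules out at most one value of the next weight, and counting the patterns gives the required minimum distance. No fractal geometry, information dimension, or Diophantine approximation is involved. Choosing the weights at random gives the achievability part of the second main result of Stotz and B\"olcskei, a DoF-formula in terms of Shannon entropies. We also prove the converses of both results directly.
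\end{abstract}

\section{Introduction}

Interference alignment lets each of $K$ users of a time-varying interference channel (IC) keep half a degree of freedom (DoF) \cite{CJ08}, which meets the upper bound of $K/2$ in \cite{HMN05}. For constant ICs, $K/2$ DoF were obtained for special channel matrices by Etkin and Ordentlich \cite{EO09} and for almost all channel matrices by Motahari et al.\ \cite{MGMK14}. Wu et al.\ \cite{WSV15} recovered these results from a general formula in terms of information dimension. All three papers control the minimum distance of the received constellation by Diophantine approximation, and the exceptional set in the almost-all statement is not explicit.

Stotz and B\"olcskei \cite{SB14,SB16} found an explicit algebraic condition, valid for almost all channel matrices, that guarantees $K/2$ DoF. Their proof first passes from rates to information dimension. It then evaluates the dimensions of self-similar distributions by means of \cite[Thm.~1.8]{Hoc14}, a consequence of Hochman's inverse theorem for entropy. The same route leads them to a DoF-formula involving only Shannon entropies. G\"ul et al.\ \cite{GSJBS22} weakened the condition, but they start from \cite[Prop.~1]{SB16} and so depend on Hochman's theorem too. A recent preprint \cite{OAI26} gives a dimension formula for all self-similar measures on the line; using it would exchange one deep ingredient for another. We know of no earlier proof that avoids such an ingredient.

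\paragraph*{Contributions}
We prove \cite[Thm.~1]{SB16}, for the same channel matrices and the same general noise, from textbook information theory and one counting argument, Lemma~\ref{lem:greedy}. The inputs are discrete and are specified by a deterministic rule. We then reprove the entropy formula \cite[Thm.~3]{SB16}, including its converse. None of these proofs invokes a result of \cite{SB16}, \cite{WSV15}, or \cite{Hoc14}.

Several of the ideas are borrowed. The alphabet built from monomials comes from \cite{CJ08,MGMK14}. Inputs with many layers of digits appear in \cite{CJS09,EO09,WSV15}, and the idea of varying a parameter of the input while keeping the channel fixed is from \cite{SB16}. Our greedy rule is modeled on Varshamov's construction of parity-check matrices \cite{Var57}. What we add is the observation that, once each layer is given a weight of its own, this rule provides all the separation that is needed.

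\paragraph*{Notation}
We write $H(\cdot)$ for entropy and $h(\cdot)$ for differential entropy, both in bits. A discrete random variable is one with finitely many values. The floor $\lfloor\cdot\rfloor$ acts on vectors entrywise. For $\mathcal A,\mathcal B\subseteq\mathbb R$ and $c\in\mathbb R$, we put $\mathcal A\pm\mathcal B=\{a\pm b: a\in\mathcal A,\ b\in\mathcal B\}$ and $c\mathcal A=\{ca:a\in\mathcal A\}$.

\paragraph*{Outline of the paper}
Sections~\ref{sec:model} and~\ref{sec:main} state the model and the main theorem, and Section~\ref{sec:prep} collects standard facts. Section~\ref{sec:idea} contains the counting lemma and Section~\ref{sec:proof} the proof of the main theorem. The last two sections are not needed for that proof. Section~\ref{sec:weak} treats the weaker condition of \cite{GSJBS22}, and Section~\ref{sec:entropy} the entropy formula.

\section{System model}\label{sec:model}

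The setting is that of \cite{SB16}. There are $K\geqslant2$ users, all of whom know the matrix $\mathbf H=(h_{ij})\in\mathbb R^{K\times K}$, and receiver $i$ observes
\begin{equation}\label{eq:channel}
Y_i=\sqrt{\snr}\sum_{j=1}^K h_{ij}X_j+Z_i .
\end{equation}
The noise samples, over all receivers and channel uses, are independent copies of an absolutely continuous random variable $Z_0$ with
\[
h(Z_0)>-\infty\qquad\text{and}\qquad \zeta:=H(\lfloor Z_0\rfloor)<\infty .
\]
The messages $M_1,\dots,M_K$ are independent and uniform, and we write $M=(M_1,\dots,M_K)$. Every codeword $x\in\mathbb R^\ell$ must satisfy $\|x\|^2\leqslant\ell$. With $\overline C(\mathbf H;\snr)$ denoting the sum-capacity,
\[
\Dof(\mathbf H):=\limsup_{\snr\to\infty}\frac{\overline C(\mathbf H;\snr)}{\frac12\log\snr}.
\]

\section{The explicit condition for $K/2$ DoF}\label{sec:main}

Put $m:=K(K-1)$, let $\hoff\in\mathbb R^m$ list the off-diagonal entries of $\mathbf H$, and let $\mathcal F$ be the set of all monomials in $m$ variables, including $1$.

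\begin{theorem}[{Stotz and B\"olcskei \cite[Thm.~1]{SB16}}]\label{thm:main}
Assume that, for every $i\in\{1,\dots,K\}$, the numbers
\begin{equation}
f(\hoff)\quad(f\in\mathcal F),\qquad h_{ii}f(\hoff)\quad(f\in\mathcal F)\tag{$*$}
\end{equation}
together form a linearly independent family over $\mathbb Q$. Then $\Dof(\mathbf H)=K/2$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We call the hypothesis Condition~($*$). It forces all entries of $\mathbf H$ to be nonzero. It can fail only on the zero set of one of countably many nonzero polynomials, and therefore holds for Lebesgue almost all $\mathbf H$.

\section{Preparatory material}\label{sec:prep}

Besides Fano's inequality and the basic rules for entropy \cite{CT06}, we use the following two facts.

\subsection{Achievable rates}

If $X_1,\dots,X_K$ are independent discrete random variables with $|X_j|\leqslant1$, then random coding, with interference treated as noise, gives
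\begin{equation}\label{eq:tin}
\overline C(\mathbf H;\snr)\geqslant\sum_{i=1}^K I(X_i;Y_i).
\end{equation}

\subsection{A maximum-entropy bound}

The noise need not have finite variance, so the converses require a small variation of the usual Gaussian bound.

\begin{lemma}\label{lem:noise}
Let $V,Z,Z'$ be independent random vectors in $\mathbb R^\ell$, where $Z,Z'$ consist of i.i.d.\ noise samples and $\mathbb E\|V\|^2\leqslant\ell a^2$ with $a\geqslant0$. For all $b\in\mathbb R$,
\[
h(V+Z+bZ')\leqslant\ell\Big(\log(1+a+|b|)+2\zeta+\tfrac12\log(2\pi e)\Big).
\]
\end{lemma}
\begin{IEEEproof}
Conditioning on $(\lfloor Z\rfloor,\lfloor Z'\rfloor)$ lowers the differential entropy by at most $2\ell\zeta$. Subtracting the integer parts and then dropping the conditioning gives
\[
h(V+Z+bZ')\leqslant2\ell\zeta+h\big(V+(Z-\lfloor Z\rfloor)+b(Z'-\lfloor Z'\rfloor)\big).
\]
The last vector has second moment at most $\ell(1+a+|b|)^2$, and the Gaussian maximum-entropy bound applies to it.
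\end{IEEEproof}

In particular, $h(Z_0)$ is finite.

\section{The cornerstone of the proof of Theorem~\ref{thm:main}}\label{sec:idea}

Without noise, Condition~($*$) readily yields a finite alphabet $\mathcal W$ for which every receiver can identify its own symbol while seeing only about $|\mathcal W|^2$ different values. The trouble is that Condition~($*$) gives no lower bound on the gaps between these values as $\mathcal W$ grows. As in \cite{SB16}, we therefore keep $\mathcal W$ fixed while $\snr\to\infty$ and superimpose more and more digits $W_k\in\mathcal W$.

In \cite{SB16} the superposition is $\sum_k r^kW_k$. The difference of two received points is then a power series in the single parameter $r$, and it is hard to control how small it can be. We send $\sum_k t_kW_k$ instead, with weights $t_k$ that are common to all users but otherwise free. The difference is now linear in each weight, so the weights can be chosen one after another.

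\begin{lemma}\label{lem:greedy}
Let $\mathcal D\subseteq\mathbb R$ be a set of $L$ elements containing $0$, and let $\delta>0$ satisfy $|x|\geqslant\delta$ for all nonzero $x\in\mathcal D$. There are integers $t_1,t_2,\dots$ with $1\leqslant t_k\leqslant L^k$ such that
\[
|t_1x_1+\dots+t_nx_n|\geqslant\delta/2
\]
for all $n$ and all nonzero $(x_1,\dots,x_n)\in\mathcal D^n$.
\end{lemma}
\begin{IEEEproof}
Suppose $t_1,\dots,t_{k-1}$ have been chosen. For $(x_1,\dots,x_k)\in\mathcal D^k$ with $x_k\neq0$, the solutions $t$ of
\begin{equation}\label{eq:bad}
|t_1x_1+\dots+t_{k-1}x_{k-1}+t\,x_k|<\delta/2
\end{equation}
form an open interval of length $\delta/|x_k|\leqslant1$, which contains at most one integer. There are fewer than $L^k$ such tuples, so some element of $\{1,\dots,L^k\}$ solves none of the inequalities \eqref{eq:bad}. Let $t_k$ be the smallest one. For a nonzero tuple in $\mathcal D^n$, the claim follows by taking $k$ to be the position of its last nonzero entry.
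\end{IEEEproof}

The bound $\delta/2$ does not deteriorate with $n$, and the growth of the weights depends only on the cardinality of $\mathcal D$. However small $\delta$ is, it will cost only a constant factor in $\snr$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The lower bound}\label{sec:lower}

\emph{The alphabet.} Fix an integer $d\geqslant2$. Let $\mathcal F_d$ consist of the $d^m$ monomials in which every exponent is less than $d$, and put
\begin{align*}
\mathcal W&:=\Big\{\sum_{f\in\mathcal F_d}a_ff(\hoff)\ :\ a_f\in\{0,\dots,d-1\}\Big\},\\
\mathcal B&:=\Big\{\sum_{f\in\mathcal F_{d+1}}a_ff(\hoff)\ :\ a_f\in\mathbb Z,\ |a_f|<Kd\Big\},\qquad
\mathcal D:=\bigcup_{i=1}^K(h_{ii}\mathcal B+\mathcal B).
\end{align*}
Then
\begin{equation}\label{eq:sizes}
|\mathcal W|=d^{\,d^m},\qquad 2\leqslant L:=|\mathcal D|\leqslant K(2Kd)^{2(d+1)^m},
\end{equation}
where the value of $|\mathcal W|$ comes from Condition~($*$). Let $u_1,\dots,u_K\in\mathcal W-\mathcal W$. Multiplication by one variable maps $\mathcal F_d$ injectively into $\mathcal F_{d+1}$, so both $u_i$ and $\sum_{j\neq i}h_{ij}u_j$ belong to $\mathcal B$. Hence
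\begin{equation}\label{eq:align}
\sum_{j=1}^Kh_{ij}u_j\in\mathcal D,\qquad\text{and}\qquad\sum_{j=1}^Kh_{ij}u_j\neq0\ \text{ if }u_i\neq0 .
\end{equation}
The second statement holds because the sum is then a nontrivial integer combination of the numbers in ($*$).

\emph{The inputs.} Let $\delta$ be the smallest absolute value of a nonzero element of $\mathcal D$, let $w$ be the largest absolute value of an element of $\mathcal W$, and take $t_1,t_2,\dots$ from Lemma~\ref{lem:greedy}. None of these depends on $\snr$. For large $\snr$, let $n$ be the largest integer with $4wL^n\leqslant\delta\sqrt{\snr}$, so that $n\log L=\frac12\log\snr+O(1)$. With digits $W_{j,k}$ that are independent and uniform on $\mathcal W$, user $j$ sends
\begin{equation}\label{eq:input}
X_j:=\frac{2}{\delta\sqrt{\snr}}\sum_{k=1}^nt_kW_{j,k}.
\end{equation}
Since $t_1+\dots+t_n\leqslant2L^n$, we have $|X_j|\leqslant1$.

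\emph{The rates.} The noiseless output at receiver $i$ is
\[
Y_i-Z_i=\frac2\delta\sum_{k=1}^nt_k\sum_{j=1}^Kh_{ij}W_{j,k}.
\]
Consider two realizations of all the digits that disagree in $W_i^n:=(W_{i,1},\dots,W_{i,n})$. By \eqref{eq:align}, their noiseless outputs differ by $\frac2\delta\sum_kt_kx_k$ for some nonzero $x\in\mathcal D^n$. By Lemma~\ref{lem:greedy}, they are at distance at least $1$. On the other hand,
\begin{equation}\label{eq:interval}
Y_i-Z_i\in\big(Y_i-\lfloor Z_i\rfloor-1,\ Y_i-\lfloor Z_i\rfloor\big],
\end{equation}
and any two points of this interval are at distance less than $1$. Thus $Y_i$ and $\lfloor Z_i\rfloor$ determine $W_i^n$. It follows that $H(W_i^n\,|\,Y_i)\leqslant\zeta$, and so
\[
I(X_i;Y_i)\geqslant I(W_i^n;Y_i)\geqslant n\log|\mathcal W|-\zeta .
\]
We insert this into \eqref{eq:tin}, let $\snr\to\infty$, and use \eqref{eq:sizes} to obtain
\begin{equation}\label{eq:lower}
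\Dof(\mathbf H)\geqslant\frac{K\log|\mathcal W|}{\log L}\geqslant\frac{K\,d^m\log d}{\log K+2(d+1)^m\log(2Kd)} .
\end{equation}
The right-hand side tends to $K/2$ as $d\to\infty$.

\subsection{The upper bound}\label{sec:upper}

The bound $\Dof(\mathbf H)\leqslant K/2$ for matrices without zero entries is due to H{\o}st-Madsen and Nosratinia \cite{HMN05}, and \cite{SB16} quotes it from there. For completeness, we give a version of the usual genie argument that covers the noise of Section~\ref{sec:model}.

Take codes of rates $R_1,\dots,R_K$ and block-length $\ell\to\infty$ with vanishing error probability, and read \eqref{eq:channel} as an identity in $\mathbb R^\ell$. Fix $i\neq j$, and put $b:=h_{ij}/h_{jj}\neq0$ and $G:=Z_i-bZ_j$. Then
\[
Y_i-bY_j=G+\sqrt{\snr}\sum_{k\neq j}(h_{ik}-bh_{jk})X_k .
\]
An observer who is given $Y_i$, $G$, and all messages other than $M_i,M_j$ can run decoder $i$, solve this identity for $Y_j$, and run decoder $j$. The result is correct whenever both original decoders are correct. By Fano's inequality,
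\[
\ell(R_i+R_j)-o(\ell)\leqslant I(M;Y_i,G)\leqslant h(Y_i)+h(G)-h(Z_i,G).
\]
Here $h(Z_i,G)=\ell(2h(Z_0)+\log|b|)$. For $\snr\geqslant1$, Lemma~\ref{lem:noise} gives $h(Y_i)\leqslant\ell(\frac12\log\snr+c)$ and $h(G)\leqslant\ell c$, with $c$ depending only on $\mathbf H$ and $\zeta$. Therefore $R_i+R_j\leqslant\frac12\log\snr+O(1)$. Summing over the $K$ pairs $(1,2),(2,3),\dots,(K,1)$ gives $\Dof(\mathbf H)\leqslant K/2$. \hfill$\blacksquare$

\begin{remark}
For fixed $d$, the bound \eqref{eq:lower} uses only finitely many of the non-vanishing statements contained in Condition~($*$). It also holds with $\liminf$ in place of $\limsup$ in the definition of $\Dof(\mathbf H)$.
\end{remark}

\begin{remark}
The inputs \eqref{eq:input} depend on $\snr$, whereas those of \cite{SB16} are self-similar and do not. This plays no role in Theorem~\ref{thm:main}, but self-similar inputs are easily recovered. Fix $n$ and put $V_j:=\frac2\delta\sum_{k\leqslant n}t_kW_{j,k}$. The value sets of $\sum_jh_{ij}V_j$ and $\sum_{j\neq i}h_{ij}V_j$ have gaps at least $1$ and diameter at most $cL^n$, with $c$ independent of $n$. Use i.i.d.\ copies of $V_j$ as digits, with contraction parameter $r=1/(1+cL^n)$. The received signals and the interference then satisfy the open set condition, under which information dimension equals digit entropy divided by $\log(1/r)$; see \cite{WSV15}. These inputs achieve $Kn\log|\mathcal W|/\log(1+cL^n)$ DoF, which tends to the middle term of \eqref{eq:lower} as $n\to\infty$.
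\end{remark}

\section{Condition~($*$) can be weakened}\label{sec:weak}

G\"ul et al.\ \cite{GSJBS22} showed that $\Dof(\mathbf H)\geqslant K/2$ as soon as no $h_{ii}$ lies in the field $\mathbb Q(\hoff)$. This covers the examples with rational off-diagonal and irrational diagonal entries in \cite[Sec.~VIII]{SB16}. Our proof gives this result once \eqref{eq:sizes} is replaced by the growth argument of \cite[Lem.~1]{GSJBS22}, which runs as follows. Let
\[
\mathcal B_d:=\Big\{\sum_{f\in\mathcal F_d}a_ff(\hoff)\ :\ a_f\in\mathbb Z,\ |a_f|\leqslant(2K)^d\Big\},
\]
and take $\mathcal W=\mathcal B_d$ and $\mathcal B=\mathcal B_{d+1}$ in Section~\ref{sec:lower}. The first part of \eqref{eq:align} holds as before, and the second holds because $h_{ii}\notin\mathbb Q(\hoff)$. Hence
\[
\Dof(\mathbf H)\geqslant\frac{K\log|\mathcal B_d|}{\log K+2\log|\mathcal B_{d+1}|}.
\]
The sequence $\log|\mathcal B_d|$ is nondecreasing, tends to infinity, and is bounded by a polynomial in $d$. The ratio of consecutive terms therefore tends to $1$ along a subsequence, and along that subsequence the bound tends to $K/2$.

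\section{The DoF-formula in terms of Shannon entropy}\label{sec:entropy}

For independent discrete random variables $W_1,\dots,W_K$, write
\begin{equation}\label{eq:SU}
S_i:=\sum_{j=1}^Kh_{ij}W_j,\qquad U_i:=\sum_{j\neq i}h_{ij}W_j,
\end{equation}
so that $I(W_i;S_i)=H(S_i)-H(U_i)$. Define
\[
\Delta(\mathbf H):=\sup_{W_1,\dots,W_K}\frac{\sum_{i=1}^K[H(S_i)-H(U_i)]}{\max_iH(S_i)}\in[0,K],
\]
where choices with vanishing denominator are left out, and $\Delta(\mathbf 0):=0$.

\begin{theorem}[{Stotz and B\"olcskei \cite[Thm.~3]{SB16}}]\label{thm:entropy}
\emph{Achievability:} Every $\mathbf H$ satisfies $\Dof(\mathbf H)\geqslant\Delta(\mathbf H)$.

\emph{Converse:} Equality holds under Condition~($*$), and hence for almost all $\mathbf H$. It also holds whenever the off-diagonal entries of $\mathbf H$ are algebraic, whatever the diagonal entries are.
\end{theorem}

\subsection{Proof of achievability}

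To replace cardinalities by entropies, we draw the weights at random. All users then apply the same random linear map, as in the scheme of K\"orner and Marton \cite{KM79}.

Fix $W_1,\dots,W_K$ and $\rho>\max_iH(S_i)>0$. Choose $\delta>0$ such that, for each $i$, distinct values of $S_i$ differ by at least $\delta$. Let $W_{j,k}$ be independent copies of $W_j$, and let $S_i^n$ be the resulting sequence of $n$ independent copies of $S_i$. By the asymptotic equipartition property, there is a set $\mathcal A_i$ of at most $2^{n\rho}$ possible values of $S_i^n$ with $\mathbb P[S_i^n\notin\mathcal A_i]\to0$ as $n\to\infty$.

Use the inputs \eqref{eq:input} with a weight vector $T$ that is uniform on $\{1,\dots,N\}^n$, where $N:=n\lceil2^{n\rho}\rceil$, and independent of digits and noise. As $|X_j|=O(nN/\sqrt{\snr})$, we can ensure $|X_j|\leqslant1$ with $n\rho=(1-o(1))\frac12\log\snr$.

Given $T$, $Y_i$, and $\lfloor Z_i\rfloor$, estimate $S_i^n$ by an $s\in\mathcal A_i$ for which $\frac2\delta\langle T,s\rangle$ lies in the interval in \eqref{eq:interval}, if there is one. The true sequence passes this test. A sequence $s\neq S_i^n$ passes only if $|\langle T,s-S_i^n\rangle|<\delta/2$. Condition on $S_i^n$ and on all weights but one, at a position where $s$ and $S_i^n$ differ. As in \eqref{eq:bad}, at most one of the $N$ values of the remaining weight lets $s$ pass. The error probability is thus at most $\mathbb P[S_i^n\notin\mathcal A_i]+1/n$, which tends to $0$. Fano's inequality gives $H(S_i^n\,|\,Y_i,T)\leqslant\zeta+o(n)$, whence
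\[
I(W_i^n;Y_i\,|\,T)\geqslant I(W_i^n;S_i^n)-H(S_i^n\,|\,Y_i,T)=n[H(S_i)-H(U_i)]-o(n).
\]
Sum over $i$ and fix a value of $T$ for which the sum is at least its average. By \eqref{eq:tin}, $\Dof(\mathbf H)\geqslant\rho^{-1}\sum_i[H(S_i)-H(U_i)]$. Now let $\rho$ decrease to $\max_iH(S_i)$. \hfill$\blacksquare$

\subsection{Proof of the converse}

Under Condition~($*$), take the $W_j$ uniform on the set $\mathcal W$ of Section~\ref{sec:lower}. By \eqref{eq:align} and $0\in\mathcal W$, the variable $S_i$ takes values in $\mathcal D$ and determines $W_i$. Thus $\Delta(\mathbf H)\geqslant K\log|\mathcal W|/\log L$, and letting $d\to\infty$ gives $\Delta(\mathbf H)\geqslant K/2=\Dof(\mathbf H)$.

For algebraic off-diagonal entries, \cite{SB16} refers to the proof of \cite[Thm.~4]{WSV15}. We also obtain the $W_j$ by discretizing good inputs, and do so by rounding codewords to a model set in the sense of Meyer \cite{Mey72}.

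\begin{lemma}\label{lem:meyer}
If all off-diagonal entries of $\mathbf H$ are algebraic, then there are $\Lambda\subseteq\mathbb R$ and $c,\eta>0$ such that every real number is within distance $c$ of a point of $\Lambda$ and, for each $i$, distinct elements of $\sum_{j\neq i}h_{ij}\Lambda$ differ by at least $\eta$.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal O$ be the ring of integers of the number field $\mathbb Q(\hoff)\subseteq\mathbb R$. We use three standard facts \cite[Ch.~I]{Neu99}. The real embeddings of the field, together with one from each pair of complex embeddings, map $\mathcal O$ onto a lattice of full rank. The product of all conjugates of a nonzero element of $\mathcal O$ is a nonzero integer. Finally, there is a positive integer $q$ with $qh_{ij}\in\mathcal O$ for all $i\neq j$.

List the identity embedding first, let $c$ be the covering radius of the lattice, and put
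\[
\Lambda:=\{\lambda\in\mathcal O:|\sigma(\lambda)|\leqslant c\text{ for all embeddings }\sigma\neq\mathrm{id}\}.
\]
A lattice point nearest to $(x,0,\dots,0)$ gives an element of $\Lambda$ within distance $c$ of $x$. If $u\neq0$ is a difference of two elements of $\sum_{j\neq i}h_{ij}\Lambda$, then $qu\in\mathcal O$ and $|\sigma(qu)|\leqslant2cq\sum_{j\neq i}|\sigma(h_{ij})|$ for $\sigma\neq\mathrm{id}$. Since $\prod_\sigma|\sigma(qu)|\geqslant1$, this bounds $|u|$ from below by a positive constant.
\end{IEEEproof}

Fix $\snr\geqslant1$ and achievable rates $R_1,\dots,R_K$. By Fano's inequality, there is a code of some block-length $\ell$ with $H(M_i)\geqslant\ell R_i$ and $H(M_i\,|\,Y_i)\leqslant\ell$ for all $i$. Below, signals are vectors in $\mathbb R^\ell$, and implied constants depend only on $\mathbf H$ and the noise distribution.

Round each entry of $\sqrt{\snr}\,X_j$ to a point of $\Lambda$ within distance $c$. Call the resulting vector $W_j$, and define $S_i,U_i$ by \eqref{eq:SU}. Then $Y_i=S_i+V_i+Z_i$, where $V_i$ is a function of $M$ whose entries are bounded in absolute value by $a:=c\max_i\sum_j|h_{ij}|$. By Lemma~\ref{lem:noise},
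\begin{align}
\ell R_i-\ell\leqslant I(M_i;Y_i)&\leqslant I(M_i;S_i)+I(M;Y_i\,|\,S_i)\nonumber\\
&\leqslant H(S_i)-H(U_i)+h(V_i+Z_i)-h(Z_i)\nonumber\\
&\leqslant H(S_i)-H(U_i)+O(\ell).\label{eq:num}
\end{align}
Given $M_i$, $Y_i$, and $\lfloor Z_i\rfloor$, each entry of $U_i=Y_i-h_{ii}W_i-V_i-Z_i$ lies in a known interval of length $2a+1$. By Lemma~\ref{lem:meyer}, it has at most $1+(2a+1)/\eta$ possible values. Since $M_i$ and $U_i$ determine $S_i$,
\[
H(S_i\,|\,Y_i)\leqslant H(M_i\,|\,Y_i)+\ell\zeta+\ell\log\big(1+(2a+1)/\eta\big)=O(\ell).
\]
Using Lemma~\ref{lem:noise} once more, we get
\begin{equation}\label{eq:den}
H(S_i)=I(S_i;Y_i)+H(S_i\,|\,Y_i)\leqslant h(Y_i)-h(Z_i)+O(\ell)\leqslant\tfrac\ell2\log\snr+O(\ell).
\end{equation}

Finally, choose a linear functional on $\mathbb R^\ell$ that is injective on the value sets of all the $S_i$ and $U_i$. These sets are finite, so only finitely many hyperplanes of functionals have to be avoided. Applying the functional to $W_1,\dots,W_K$ gives independent discrete scalar random variables and leaves every $H(S_i)$ and $H(U_i)$ unchanged. Therefore
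\[
\sum_{i=1}^K[H(S_i)-H(U_i)]\leqslant\Delta(\mathbf H)\max_iH(S_i),
\]
where both sides vanish if the maximum is zero. Together with \eqref{eq:num} and \eqref{eq:den}, this gives $\sum_iR_i\leqslant\Delta(\mathbf H)\cdot\frac12\log\snr+O(1)$, and hence $\Dof(\mathbf H)\leqslant\Delta(\mathbf H)$. \hfill$\blacksquare$

\end{document}
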